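# The Krotov–Avgustinovich bound on the number of 1-perfect binary codes is not tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krotov and Avgustinovich proved a lower bound on the number of 1-perfect binary codes and conjectured that it is asymptotically exact. We disprove the conjecture: at every length $2^m-1\ge 31$ there are more than 15 times as many codes. The full-rank codes alone exceed their bound by a factor of at least $8-o(1)$. We also show that 15 is the exact asymptotic constant for the class of codes we use.

## 1. Known and new results

Let $B(n-1)$ be the number of 1-perfect binary codes of length $n-1$, where $n=2^m$. It is also the number of *extended perfect codes* of length $n$. These are the sets $C$ of even-weight words such that every odd-weight word has exactly one neighbour in $C$. The *rank* of a code is the dimension of its affine span.

Throughout, $n\ge32$. For $l\in\{4,8,\dots,n/2\}$ put
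$$c_l=\frac{2^{l-1}}{l},\qquad d_l=2\left(\frac12\binom{n/l}{n/(2l)}\right)^{l},$$
and define
$$U(n)=\frac{n!}{6\,((n/4)!)^4}\prod_{l=4,8,\dots,n/2}d_l^{\,c_l}.$$

Successive lower bounds on $B(n-1)$ were obtained by Vasil'ev [1], Avgustinovich and Solov'eva [2], Malyugin [3] and Krotov [4]. The best bound known to me is the following.

**Theorem (Krotov–Avgustinovich [5]).** *$B(n-1)\ge\widetilde K_{LA}(n)$, where $\widetilde K_{LA}(n)$ is an explicit number with $\widetilde K_{LA}(n)<U(n)$ and $\widetilde K_{LA}(n)\sim U(n)$.*

All the codes counted there have rank $n-3$. Conjecture 1 of [5] states that $B(n-1)\sim U(n)$. Later work includes the classification at length 15 [6] and bounds over larger alphabets [7]. I know of no later improvement of the binary bound for $n\ge32$, and of no resolution of the conjecture. This account of the literature is from memory.

Put
$$q=\frac n8,\qquad a=\frac12\binom{2q}{q}.$$

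**Theorem 1.** *For every $n=2^m\ge32$,*
$$B(n-1)\ \ge\ (1-m2^{-n})\Big(1-\frac1a\Big)^4\Big(15+\frac{24}{q-1}\Big)U(n)\ >\ 15\,U(n)\ >\ 15\,\widetilde K_{LA}(n).$$
*In particular, the Krotov–Avgustinovich conjecture is false.*

At length 31 the factor gained is more than 20.

**Theorem 2.** *Let $\theta_n=(1-2m2^{-n})(1-1/a)^4$, so that $\theta_n>0.89$ and $\theta_n\to1$. There are at least $8\theta_nU(n)$ extended perfect codes of full rank $n-1$, and at least $6\theta_nU(n)$ of rank $n-2$.*

Our codes, like those of [5], descend by repeated refinement from objects that we call 8-tilings. No other choice of 8-tilings gives a larger asymptotic constant.

**Theorem 3.** *The number of extended perfect codes that descend from an 8-tiling is $(15+O(n^{-1/2}))\,U(n)$.*

The gain in Theorem 1 is a constant factor. This is the precision at which the earlier bound was conjectured to be sharp. It does not change the leading term of the lower bound on $\log B(n-1)$.

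**Sources of the ideas.** The refinement step in Section 2 is the local-automorphism step of [5] in different language. Partitioning the even and odd words of a block independently comes from generalized concatenation [8]. Section 3.2 adapts the Solov'eva–Phelps doubling construction [9, 10]. The new ingredients are the larger families of 8-tilings and a lemma showing that refinement is almost injective on arbitrary tilings.

## 2. Tilings and refinement

Write $F=\mathbb F_2$ and $[n]=\{1,\dots,n\}$. The unit vectors are $e_i$, the all-one vector is $\mathbf 1$, and $d(\cdot,\cdot)$ is the Hamming distance. For $X\subseteq F^n$, let $\Omega(X)$ be the set of words adjacent to some word of $X$.

For $S\subseteq[n]$ put $x(S)=\sum_{i\in S}x_i\in F$. For a partition $P$ put $x(P)=(x(B))_{B\in P}\in F^P$.

A *bisection* is an unordered partition into two equal parts. The *join* of several partitions is their finest common coarsening. Two different two-part partitions of a set have the one-part partition as their join.

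Let $l\in\{4,8,\dots,n\}$. An *$l$-cell* is a set
$$[P,\mu]=\{x\in F^n:x(P)=\mu\},$$
where $P$ partitions $[n]$ into $l$ equal blocks and $\mu\in F^P$ has even weight. The cell determines $P$, since $i,j$ share a block exactly when the cell is invariant under adding $e_i+e_j$. Its neighbourhood is
$$\Omega([P,\mu])=\{y:d(y(P),\mu)=1\}.\tag{1}$$

An *$l$-tiling* is a set of $l$-cells whose neighbourhoods partition the odd-weight words. The following facts are immediate.

- An $l$-tiling has $2^{n-1}/(l2^{n-l})=2^{l-1}/l$ cells, and they are pairwise disjoint.
- If $[P,\mu]$ and $[P,\mu']$ are different cells of a tiling, then $d(\mu,\mu')\ge4$.
- The $n$-tilings are exactly the extended perfect codes.

### Splitting a cell

Let $X=[P,\mu]$ be an $l$-cell with $l\le n/2$. Bisect every block of $P$. This gives a partition $Q$ with $2l$ blocks and a perfect matching $M$ on the set $Q$, pairing the two halves of each old block.

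Regard the edges of $M$ as weight-2 vectors of $F^Q$. Let $V_M$ be their span, and let $R_M$ be the subspace of sums of an even number of edges. The vectors $\nu$ with $[Q,\nu]\subseteq X$ form a coset of $V_M$. Choose one of the two cosets $K$ of $R_M$ inside it. The family $\{[Q,\nu]:\nu\in K\}$ is a *splitting* of $X$.

There are exactly $d_l$ splittings of $X$, each with $2^{l-1}$ members. A given $2l$-cell belongs to at most one of them.

**Lemma 4.** *The neighbourhoods of the members of a splitting of $X$ partition $\Omega(X)$.*

*Proof.* These neighbourhoods lie in $\Omega(X)$. Let $y\in\Omega(X)$, so that $y(P)$ differs from $\mu$ in a single block $B$. Exactly two vectors of the $V_M$-coset are adjacent to $y(Q)$, obtained by changing the entry at either half of $B$. They differ by one edge of $M$, so exactly one of them lies in $K$. ∎

Replacing each cell of an $l$-tiling $T$ by one of its splittings therefore gives a $2l$-tiling, called a *refinement* of $T$. Since the cells of $T$ are disjoint, $T$ has exactly $d_l^{c_l}$ refinements. A code *descends* from $T$ if it is obtained from $T$ by repeated refinement.

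Put $b_k=\frac12\binom{k}{k/2}$. Then $b_4=3$ and $b_{2k}\ge2b_k^2$, so $b_k\ge3^{k/4}\ge2^{3k/8}$ for $k=4,8,\dots$. Hence
$$d_l\ge2\cdot2^{3n/8}\quad(l\le n/4),\qquad d_{n/2}=2.\tag{2}$$

**Lemma 5.** *Let $8\le l\le n/2$, and let $T^*$ be a uniformly random refinement of an $l$-tiling $T$. The probability that $T^*$ is also a refinement of a different $l$-tiling is at most $2^{-n}$.*

*Proof.* Put $s=2^{l/2-1}$. Suppose that $T^*$ refines $T'\ne T$, and take $Y\in T'\setminus T$. Let its splitting in $T^*$ have partition $Q$ and matching $M'$.

Consider any $X\in T$ whose splitting shares a member $[Q,\nu]$ with that of $Y$. The splitting of $X$ has the same partition $Q$ and some matching $M$. We have $M\ne M'$, since $Q,\nu,M$ determine $X$.

The matchings have no common edge. Indeed, choose edges $f\in M\setminus M'$ and $f'\in M'\setminus M$ with a common vertex. If $e$ were a common edge, then $[Q,\nu+e+f]$ and $[Q,\nu+e+f']$ would both belong to $T^*$. Their labels are at distance 2, which is impossible.

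Thus $M\cup M'$ consists of at most $l/2$ cycles. Every vector of $V_M\cap V_{M'}$ is constant on each cycle, so the two splittings share at most $2^{l/2}$ members. Consequently at least $2^{l-1}/2^{l/2}=s$ cells of $T$ contain members of the splitting of $Y$.

Call a family $\{[Q,\nu']:\nu'\in\nu+R_{M'}\}$ a *candidate* if

- $[Q,\nu]$ belongs to some splitting of some cell of $T$,
- $M'$ is a perfect matching on $Q$, and
- at least $s$ cells of $T$ contain a member of the family.

The set of candidates depends only on $T$. We have shown that the event in the lemma forces $T^*$ to contain a candidate.

Since $(2l-1)!!\le l^l$, the number of candidates is at most
$$c_l\,d_l\,2^{l-1}\,l^l=(4l)^{l-1}d_l.$$
Containing a given candidate prescribes the splittings of at least $s$ cells, and so has probability at most $d_l^{-s}$. The probability in question is therefore at most
$$\varepsilon=(4l)^{l-1}d_l^{\,1-s}.$$

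For $l=8$, (2) gives $\varepsilon\le2^{35-21n/8}\le2^{-n}$.

For $l\ge16$ we have $(l-1)\log_2(4l)\le s-1-2l$. At $l=16$ this reads $90\le95$, and the right side grows faster. So $\varepsilon\le2^{-2l}(d_l/2)^{1-s}$. This bound equals $2^{-n}$ if $l=n/2$, and by (2) it is smaller than $2^{-n}$ if $l\le n/4$. ∎

Put
$$W=\prod_{l=8,16,\dots,n/2}d_l^{\,c_l}.$$

**Corollary 6.** *For any family $\mathcal T$ of 8-tilings, the number of codes descending from its members lies between $(1-m2^{-n})|\mathcal T|W$ and $|\mathcal T|W$.*

*Proof.* By Lemma 5, any $N$ different $l$-tilings have between $(1-2^{-n})Nd_l^{c_l}$ and $Nd_l^{c_l}$ different refinements in total. Apply this to the $m-3$ values $l=8,16,\dots,n/2$. ∎

Let
$$p=\frac{n!}{24\,((2q)!)^4}$$
be the number of partitions of $[n]$ into four equal parts. Since $c_4=2$ and $d_4=2a^4$,
$$U(n)=16\,p\,a^8\,W.\tag{3}$$
To improve on [5], it now suffices to find substantially more than $16pa^8$ different 8-tilings.

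## 3. Two families of 8-tilings

The *join of a tiling* means the join of the partitions of all its cells.

### 3.1 The first family

Partition $[n]$ into four sets $D_1,\dots,D_4$ of size $2q$, numbered by their least elements. For each $j$, choose an ordered pair of different bisections
$$\{S_{j,0},\,D_j\setminus S_{j,0}\},\qquad\{S_{j,1},\,D_j\setminus S_{j,1}\},$$
with notation fixed by $\min D_j\in S_{j,0}\cap S_{j,1}$. Define
$$\phi_j(x)=\big(x(S_{j,\epsilon}),\ x(D_j\setminus S_{j,\epsilon})\big)\in F^2,\qquad\text{where }\epsilon=x(D_j).$$
Thus the parity of $x$ on $D_j$ selects which bisection is used. The map $\phi=(\phi_1,\dots,\phi_4):F^n\to F^8$ is onto and preserves parity.

Let $u=(u^1,\dots,u^4)\in(F^2)^4$ have even weight. Then $X_u=\phi^{-1}(u)$ is an 8-cell. On $D_j$ it uses the bisection indexed by the parity of $u^j$. Moreover,
$$\Omega(X_u)=\{y:d(\phi(y),u)=1\}.\tag{4}$$

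To see this, consider the two equations that $X_u$ imposes on $D_j$. A word $y$ satisfies both exactly when $\phi_j(y)=u^j$. It violates exactly one precisely when $y(D_j)$ differs from the parity of $u^j$, that is, when $d(\phi_j(y),u^j)=1$. Now (4) follows from (1).

By (4), the family $\{X_u:u\in H\}$ is an 8-tiling if and only if $H$ is an extended perfect code of length 8.

We use the classical description of these codes (see [11]). There are $8!/1344=30$ linear extended Hamming codes of length 8. Each is self-dual and consists of $0$, $\mathbf 1$ and the 14 blocks of a Steiner system $S(3,4,8)$. The extended perfect codes of length 8 are their even cosets, $30\cdot8=240$ in all.

**Proposition 7.** *This construction gives exactly $240\,p\,a^4(a-1)^4$ different 8-tilings. The join of each has four parts of size $2q$.*

*Proof.* The stated number counts the choices made, so it suffices to recover them from the tiling.

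The parity of $u^j$ takes both values on $H$, because the dual of an extended Hamming code has no word of weight 2. Hence both bisections of each $D_j$ occur, and the join of the tiling is $\{D_1,\dots,D_4\}$.

Each cell displays a parity on $D_j$ together with the bisection attached to that parity. This recovers all the sets $S_{j,\epsilon}$, hence $\phi$. Finally, $H$ is the set of images of the cells under $\phi$. ∎

Proposition 7, Corollary 6 and (3) already give $B(n-1)\ge(15-o(1))U(n)$. The factor 15 arises because the construction of [5] corresponds to only 16 of the 240 choices of $H$, namely those whose linear part contains $11110000$ and $11001100$.

The next family removes the $o(1)$.

### 3.2 The second family

Let $A\subset[n]$ have size $4q$, and let $\epsilon\in F$. A *class* is a set
$$\{x\in F^A:x(P)=\mu\}\ \cup\ \{x\in F^A:x(P)=\mu+\mathbf 1\},$$
where $P$ partitions $A$ into four blocks of size $q$ and $\mu$ has parity $\epsilon$. Call the two displayed sets its *halves*. As with cells, a class determines $P$. Either half determines the class.

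A *resolution* of $(A,\epsilon)$ is a partition of the words of parity $\epsilon$ in $F^A$ into four classes. Its join is the join of their four partitions.

Put $A'=[n]\setminus A$. Take a resolution of $(A,\epsilon)$, a resolution of $(A',\epsilon)$, and a bijection $K_i\leftrightarrow K_i'$ between their classes. Form the 16 products of a half of $K_i$ with a half of $K_i'$, for $i=1,\dots,4$.

These 8-cells form a tiling. Indeed, in an odd-weight word $(y,y')$ exactly one of $y,y'$ has parity $\epsilon$, say $y'$. The word is adjacent to one of our cells exactly when $y'$ satisfies all four equations on $A'$ and $y$ violates exactly one equation on $A$. The first condition determines $i$ and the half of $K_i'$. The second then holds for exactly one half of $K_i$.

**Resolutions of $A'$.** Bisect $A'$ into $D_1,D_2$, and choose $\phi_1,\phi_2$ as in Section 3.1. Take the preimages under $(\phi_1,\phi_2)$ of the four pairs $\{u,u+\mathbf 1\}\subset F^4$ of parity $\epsilon$. They are classes, because $u^j$ and $u^j+11$ have the same parity.

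Both parities of each $u^j$ occur. As in Proposition 7, the join is $\{D_1,D_2\}$ and the choices can be recovered. The number of these resolutions is therefore
$$R'=\tfrac12\binom{4q}{2q}a^2(a-1)^2.$$

**Resolutions of $A$.** Choose $t\in\{1,\dots,q-1\}$ and a map $\lambda:A\to F^3$ that takes each even-weight value $t$ times and each odd-weight value $q-t$ times. Put $\sigma(x)=\sum_{i\in A}x_i\lambda(i)$. This maps the words of parity $\epsilon$ onto $F^3$.

For an odd-weight $v\in F^3$, the $\lambda$-preimages of the cosets of $\{0,v\}$ form a partition $P_v$ into four blocks of size $q$. Index its blocks by $w\in F^3/\{0,v\}$. The linear map
$$\mu\mapsto\Big(\sum_w\mu_w,\ \sum_w\mu_w\,w\Big)$$
is onto and has kernel $\{0,\mathbf 1\}$. Hence, for any $z\in F^3$, the words of parity $\epsilon$ with $\sigma(x)\in\{z,z+v\}$ form a class with partition $P_v$.

The four pairs
$$\{000,111\},\quad\{100,110\},\quad\{010,011\},\quad\{001,101\}$$
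partition $F^3$, and their differences are the four odd-weight vectors. Since the differences are distinct, the eight translates of this partition are distinct. Pulling any translate back by $\sigma$ gives a resolution. Its join is $\{A\}$, because the odd-weight vectors span $F^3$.

A given resolution arises from at most $8\cdot24$ pairs ($\lambda$, translate). Indeed, the common refinement of its four partitions is the set of fibres of $\lambda$. Specify which fibre is $\lambda^{-1}(0)$ and which class belongs to which $v$. This determines $\lambda$, since the two fibres in a block of $P_v$ have labels differing by $v$. The images of the classes under $\sigma$ then determine the translate.

The number $R$ of these resolutions therefore satisfies
$$R\ \ge\ \frac1{24}\cdot\frac{(4q)!}{(q!)^4}\sum_{t=1}^{q-1}\binom qt^4\ \ge\ \frac1{24}\cdot4a^2\binom{4q}{2q}\cdot\frac{4(a-1)^2}{q-1}.$$
The last step uses Cauchy–Schwarz and $\sum_{t=1}^{q-1}\binom qt^2=2(a-1)$.

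**Proposition 8.** *There are at least $384\,p\,a^4(a-1)^4/(q-1)$ different 8-tilings whose join has parts of sizes $4q,2q,2q$.*

*Proof.* Combine the two kinds of resolution above. The resulting tiling determines $A$ as the largest part of its join. The projections of its cells to $A$ and $A'$ then determine $\epsilon$, both resolutions and the bijection.

So we obtain $\binom{8q}{4q}\cdot2\cdot24\cdot RR'$ different tilings. Now use $\binom{8q}{4q}\binom{4q}{2q}^2=24p$. ∎

### 3.3 Proof of Theorem 1

The families in Propositions 7 and 8 are disjoint, since their joins differ. Together they contain at least
$$16\,p\,a^8\Big(1-\frac1a\Big)^4\Big(15+\frac{24}{q-1}\Big)$$
tilings. Corollary 6 and (3) give the first inequality of the theorem.

Since $a\le2^{n/4}$, we have $m2^{-n}\le1/a$. Also $15+24/(q-1)\le23$. Finally $a\ge5q$, because $a=b_{2q}$, $b_8=35$ and $b_{2k}\ge2b_k^2$. The factor multiplying $U(n)$ is therefore at least
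$$\Big(1-\frac5a\Big)\Big(15+\frac{24}{q-1}\Big)\ \ge\ 15+\frac{24}{q-1}-\frac{23}{q}\ >\ 15.\qquad∎$$

## 4. Proof of Theorem 2

The *span* and *rank* of a tiling mean those of the union of its cells. The function $x(S)$ is constant on a cell exactly when $S$ is a union of blocks of that cell.

**Ranks in the first family.** Let $H_0$ be the linear part of $H$. Let $V\le F^8$ be spanned by the four coordinate pairs $12,34,56,78$.

If $x(S)$ is constant on the whole tiling, then $S=\bigcup_{j\in J}D_j$ for some $J$. For such an $S$, the function is constant exactly when the corresponding vector of $V$ lies in $H_0^\perp=H_0$. So the tiling has rank $n-\dim(H_0\cap V)$.

This dimension is 1, 2 or 3 according as $H_0$ contains none, exactly one, or all of the quadruples $1234,1256,1278$. Any two of them, together with $\mathbf 1$, generate the third.

A given quadruple lies in $30\cdot14/70=6$ of the 30 linear codes. A code containing $1234$ contains exactly one of $1256,1257,1258$. By symmetry, 2 codes contain all three quadruples. Hence $3(6-2)=12$ contain exactly one, and 16 contain none.

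Each linear code has eight even cosets. The first family thus contains $128\,pa^4(a-1)^4$ tilings of rank $n-1$ and $96\,pa^4(a-1)^4$ tilings of rank $n-2$.

**Refinement almost always preserves the span.** Let $T$ be an $l$-tiling, $8\le l\le n/2$, that either belongs to the first family or is itself a refinement. Put $s=2^{l/2-1}$.

If $x(S)$ is nonconstant on one cell of $T$, then it is nonconstant on at least $s$ cells. In the first family this holds because each chosen bisection of $D_j$ is used by 8 cells. In a refinement it holds because the $s$ members of a splitting share their partition.

Suppose a refinement $T^*$ has smaller span than $T$. Then some equation $x(S)=c$ holds throughout $T^*$ but not throughout $T$. Every cell of $T$ contains a cell of $T^*$, so $x(S)$ is nonconstant on some cell of $T$, and hence on at least $s$ cells.

For each such cell $X$, the union of its splitting has size $|X|/2$, so it must equal $\{x\in X:x(S)=c\}$. This union determines the splitting: it is invariant under $e_i+e_j$ exactly when $i,j$ share a block of the finer partition.

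Summing over $(S,c)$, a random refinement has smaller span with probability at most $2^{n+1}d_l^{-s}$. By (2), this is at most $2^{1-2n}$ for $l\le n/4$, and equals $2^{n+1-2^{n/4-1}}$ for $l=n/2$. Both are at most $2^{-n}$.

Together with Lemma 5, this shows that at each step a proportion at least $1-2\cdot2^{-n}$ of the refinements keep the span and refine no other tiling. Iterating as in Corollary 6 and using (3), we get at least $8\theta_nU(n)$ codes of rank $n-1$ and at least $6\theta_nU(n)$ codes of rank $n-2$. ∎

## 5. Proof of Theorem 3

By Corollary 6, Proposition 7 and (3), it suffices to show that only $O(n^{-1/2}pa^8)$ of all 8-tilings lie outside the first family. Let $T$ be any 8-tiling.

**Step 1. If $[P,\mu]\in T$, then $[P,\mu+\mathbf 1]\in T$.**

We use the classical weight-distribution argument. Let $Z$ be the union of the cells. For even $\nu$, let $g(\nu)$ be the density of $Z$ in $[P,\nu]$. Every odd word has exactly $q$ neighbours in $Z$. Counting edges gives
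$$\sum_{\nu:\,d(\nu,\eta)=1}g(\nu)=1\qquad\text{for every odd }\eta\in F^P.$$
Let $g_w$ be the sum of $g$ over the vectors at distance $w$ from $\mu$. Then $g_0=1$ and
$$(9-w)g_{w-1}+(w+1)g_{w+1}=\binom8w\qquad(w=1,3,5,7).$$
Thus $g_2=0$, $g_4=14$, $g_6=0$ and $g_8=1$.

It follows that $[P,\mu+\mathbf 1]$ is a connected component of the distance-2 graph on $Z$. These components are exactly the cells of $T$, since cells are connected and have disjoint neighbourhoods.

**Step 2. Let $[P,\mu],[P',\mu']\in T$ with $P\ne P'$. Every part of the join of $P$ and $P'$ has size $q$ or $2q$, and the two cells prescribe different parities on each part of size $2q$.**

Call a part *discordant* if the prescribed parities on it differ. The number of discordant parts is even.

A system $y(P)=\eta$, $y(P')=\eta'$ is solvable exactly when the parities agree on every part of the join, because these parts generate all linear dependencies between the equations. If there were zero or two discordant parts, changing one entry of $\mu$ and one of $\mu'$ would give a solvable system. The two neighbourhoods would then meet. So there are at least four discordant parts.

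By Step 1, the same holds with $\mu'+\mathbf 1$ in place of $\mu'$. The two comparisons give at least eight discordances in total.

A part of size $hq$ contributes exactly one discordance if $h$ is odd, and zero or two if $h$ is even. In particular it contributes at most $h$. Since the values of $h$ sum to 8, each part contributes exactly $h$. This proves the claim.

**Step 3. Each block contains at most two atoms.**

Here the *atoms* are the parts of the common refinement of all partitions occurring in $T$. Let $B$ be a block of such a partition $P$. By Step 2, any other partition cuts $B$ into at most two pieces.

Suppose $P'$ and $P''$ each cut $B$ into two pieces, in different ways. The blocks of $P'$ and $P''$ that meet $B$ then lie in a single part $J$ of their join. By Step 2, $|J|=2q$. So $J$ is the union of the two $P'$-blocks meeting $B$, and also of the two $P''$-blocks meeting $B$.

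By Step 2 again, $J$ is a part of all three pairwise joins of $P,P',P''$. Three cells then prescribe pairwise different parities on $J$, which is impossible.

**Step 4. Counting.**

There are at most 16 atoms. Once the atoms are given, there are $O(1)$ possibilities for $T$. Stirling's formula gives
$$pa^8=\frac{n!}{(q!)^8}\cdot\frac{a^4}{384}=\Theta\Big(\frac{n!}{(q!)^8}\,2^nq^{-2}\Big)=\Theta(16^nn^{-11/2}).\tag{5}$$
So the $O(15^n)$ tilings with at most 15 atoms are negligible.

Suppose there are 16 atoms. Then every block consists of two atoms. Form the graph whose vertices are the atoms and whose edges are the blocks occurring in $T$. Each partition is a perfect matching of this graph. A component cannot have just two vertices, since no partition would separate them. So there are $r\le4$ components, each with at least four vertices.

Fix one partition $P$ of $T$, for which there are at most $n!/(q!)^8$ choices. The sizes of adjacent atoms sum to $q$. Hence, within one component, all blocks are cut into pieces of the same two sizes $t$ and $q-t$. If the component contains $h$ blocks of $P$, the number of ways to cut them is at most
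$$\sum_t\binom qt^h\le2^{qh}q^{-(h-1)/2}.$$
The number of tilings with $r$ components is therefore
$$O\Big(\frac{n!}{(q!)^8}\,2^n\,q^{-(8-r)/2}\Big).$$
By (5), this is $O(n^{-1/2}pa^8)$ when $r\le3$.

If $r=4$, the components give four sets $D_j$ of size $2q$. Every cell bisects each $D_j$, and at least two bisections of each $D_j$ occur. By Step 2, cells using different bisections of $D_j$ have different parities on it. Hence exactly two bisections occur, one for each parity.

Every cell is then a fibre of a single map $\phi$ from Section 3.1. By (4), $T$ belongs to the first family. ∎
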